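\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\title[Semi-Lagrangian schemes for degenerate MFGs]{On the convergence of
semi-Lagrangian schemes for degenerate Mean Field Games in any dimension}
\author{Claude}
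\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chowdhury, Ersland and Jakobsen introduced dual semi-Lagrangian schemes for
Mean Field Games with L\'evy diffusions and proved convergence for degenerate
problems in one space dimension. We prove that the same schemes converge along
subsequences in every dimension, for every L\'evy operator and every absolutely
continuous initial distribution. No relation between the mollification
parameter and the grid is needed. For singular initial distributions the result
is false. When the couplings are monotone we prove uniqueness and error bounds,
and the rate is algebraic if the Hamiltonian is locally uniformly convex. The
proofs rest on a pathwise stability estimate for optimal trajectories and use no
bounds on the discrete densities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with fully discrete schemes for the Mean Field Game (MFG)
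system
\begin{equation}\label{MFG}
\begin{cases}
-u_t-\LL u+H(x,Du)=F(x,m(t)) &\text{in }(0,T)\times\rd,\\
m_t-\LL^*m-\dv(m\,D_pH(x,Du))=0 &\text{in }(0,T)\times\rd,\\
u(T,x)=G(x,m(T)),\quad m(0)=m_0 &\text{in }\rd,
\end{cases}
\end{equation}
where $F$ and $G$ are smoothing couplings and $\LL$ generates a L\'evy process:
\begin{equation}\label{levy}
\LL\phi(x)=\tfrac12\tr(\Sigma D^2\phi(x))+\int_{|z|>0}
\big[\phi(x+z)-\phi(x)-\one_{|z|<1}D\phi(x)\cdot z\big]\,\nu(dz).
\end{equation}
Such systems go back to Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines
\cite{HMC}. We assume no ellipticity, and $\LL=0$ is allowed. The solution $u$
of the Hamilton--Jacobi--Bellman (HJB) equation is then only Lipschitz and
semiconcave in general, so the Fokker--Planck--Kolmogorov (FPK) equation has a
discontinuous drift.

Dual semi-Lagrangian (SL) schemes for \eqref{MFG} were introduced by
Carlini--Silva for first order \cite{CS14} and degenerate second order
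\cite{CS15} problems, and by Chowdhury--Ersland--Jakobsen \cite{CEJ} for
nonlocal diffusions. In these works convergence for degenerate problems is
proved only for $d=1$. To pass to the limit in the drift they use $L^p$ bounds
on the discrete densities, and these come from a one-dimensional separation
property of the discrete characteristics.

For first order systems the restriction has been avoided by changing the
method. Carlini--Silva--Zorkot \cite{CSZ} use a Lagrange--Galerkin
discretisation of the continuity equation, for which $L^p$ bounds hold in any
dimension. They assume that $m_0\in L^p$, $p>1$, has compact support. This was
extended to less regular Hamiltonians by Carlini--Coscetti--Silva \cite{CCS}.
See also \cite{HS} for approximation by finite state games. The rates for $m$
that we are aware of need a regular drift. They hold for nondegenerate problems
(e.g.\ \cite{BLP}), for a particle method under displacement monotonicity
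\cite{MO}, and for the vanishing viscosity limit under a uniform
$W^{2,\infty}$ bound on the value functions \cite{CG}. Rates for $u$ in that
limit are given in \cite{TZ,CG}.

\subsection*{Our contributions}\
\smallskip

{\bf A. Convergence.} We prove that the scheme of \cite{CEJ}, without
modification, converges for degenerate problems in every dimension
(Theorem \ref{thm:conv}). Three further hypotheses of
\cite[Theorem 4.1]{CEJ} are removed.
\begin{enumerate}
\item The L\'evy measure is arbitrary, and a Brownian part is allowed.
\item The initial distribution need only be absolutely continuous. For singular
$m_0$ the theorem fails (Proposition \ref{prop:counter}).
\item The mollification parameter $\epsilon$ may tend to zero at any speed. The
condition $\sqrt h/\epsilon\to0$ is not needed.
\end{enumerate}

{\bf B. Error bounds.} Under Lasry--Lions monotonicity we show that
\eqref{MFG} has a unique solution, and we bound the errors in both $u$ and $m$
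(Theorem \ref{thm:rate}). If $H$ is locally uniformly convex, and $m_0$ has
slightly more integrability and some moment, then the bound is a power of the
discretisation parameters. The value function may have shocks. The exponent we
obtain is small, and we do not determine the best one.
\smallskip

{\bf C. Stability of optimal trajectories.} The main tool is Theorem
\ref{thm:stab}: a path that approximately follows the optimal feedback stays
close to the optimal trajectory. The reason is that, at each fixed scale, the
averaged second difference quotient of $-u$ along the optimal trajectory is a
nonnegative supermartingale, up to bounded terms. This quantity controls how
fast another path can move away at that scale. A path that starts very close
has to cross many scales, and it is unlikely that most of them can be crossed
quickly.

The deterministic form of this idea is known. Lower second order bounds
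propagate along optimal trajectories \cite{CFS}, and this is closely tied to the
propagation of cut points along generalised characteristics \cite{CCHW,CCHW2}.
Counting scales is in the spirit of Crippa--De Lellis \cite{CDL}.
Lions--Seeger \cite{LS} give a well-posedness theory for one-sided Lipschitz
drifts, which covers $H=\frac12|p|^2$. They point out that for general $H$ the
drift is only $BV$ with a one-sided bound on its divergence, a class in which
well-posedness is open. We do not treat that class, but use the HJB equation
itself.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} contains the assumptions, Section \ref{sec:scheme} the
scheme, and Section \ref{sec:main} the main results. The stability theorem is
proved in Section \ref{sec:stab}. The two halves of the scheme are analysed in
Sections \ref{sec:HJB} and \ref{sec:FPK}, and the proofs are completed in
Section \ref{sec:proof}. Two auxiliary results are proved in the appendices.

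\section{Assumptions and preliminaries}\label{sec:prelim}

We write $\|\cdot\|_0$ for the supremum norm and $P(\rd)$ for the probability
measures on $\rd$, with the metric
\[
d_0(\mu,\mu')=\sup_{\|f\|_0,\|Df\|_0\le1}\int f\,d(\mu-\mu')
=\min_{X\sim\mu,\;X'\sim\mu'}\E\big(2\wedge|X-X'|\big).
\]
The second equality is Kantorovich duality. On $\CC=C([0,T];P(\rd))$ we use
$\dd(\mu,\mu')=\sup_td_0(\mu(t),\mu'(t))$. We fix $0\le\varphi\in C_c^\infty(\rd)$
with $\int\varphi=1$ and put $\varphi_\eta=\eta^{-d}\varphi(\cdot/\eta)$. The
Hamiltonian is $H(x,p)=\sup_\alpha\{\alpha\cdot p-L(x,\alpha)\}$.

The following assumptions are in force throughout, for some $c_*>0$. For
$\Sigma=0$ they are ($\nu$0), (L0)--(L3), (F1)--(F3) and (H1)--(H2) of
\cite{CEJ}.
\begin{description}
\item[($\nu$)] $\Sigma$ is symmetric and positive semidefinite, and $\nu\ge0$
satisfies $\int1\wedge|z|^2\,\nu(dz)<\infty$.
\item[(L)] $L$ is continuous, bounded on $\rd\times B_R$ for every $R$, and
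convex and superlinear in $\alpha$. It is $c_*$-Lipschitz in $x$, and
$L(x+y,\alpha)-2L(x,\alpha)+L(x-y,\alpha)\le c_*|y|^2$.
\item[(F)] $|F|\le c_*$,
$|F(x,\mu)-F(y,\mu')|\le c_*(|x-y|+d_0(\mu,\mu'))$, and
$F(x+y,\mu)-2F(x,\mu)+F(x-y,\mu)\le c_*|y|^2$. The same holds for $G$.
\item[(H)] $D_pH\in C^1$, and $D_pH$, $D_{pp}H$, $D_{px}H$ are bounded on
$\rd\times B_R$ for every $R$.
\end{description}
We always have $m_0\in P(\rd)$. The next assumptions are used only where stated.
\begin{description}
\item[(M)] $m_0$ is absolutely continuous.
\item[(M$'$)] $m_0\in L^p(\rd)$ for some $p>1$, and $\int|x|^{s}\,dm_0<\infty$
for some $s>0$.
\item[(U)] For every $\mu\in\CC$ and $t\in(0,T)$, the solution $u[\mu]$ of the
HJB equation with $m=\mu$ satisfies $u[\mu](t,\cdot)\in C^1(\rd)$.
\item[(Mon)] $\int(F(x,\mu)-F(x,\mu'))\,d(\mu-\mu')\ge0$ for all
$\mu,\mu'\in P(\rd)$, and the same holds for $G$.
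\item[(UC)] For every $R$ there is $c_R>0$ with $D_{pp}H\ge c_RI$ on
$\rd\times B_R$.
\end{description}

\begin{definition}
Given $u$, a curve $m\in\CC$ is a very weak solution of the FPK equation if
$Du(t,\cdot)$ exists $m(t)$-a.e.\ for a.e.\ $t$, and for all
$\phi\in C_c^\infty(\rd)$ and $t\in[0,T]$,
\begin{equation}\label{weak}
\int\phi\,dm(t)-\int\phi\,dm_0=\int_0^t\!\!\int
\big(\LL\phi-D_pH(x,Du)\cdot D\phi\big)\,dm(s)\,ds.
\end{equation}
A solution of \eqref{MFG} is a pair $(u,m)$ where $u$ is a bounded viscosity
solution of the HJB equation and $m$ is a very weak solution of the FPK
equation.
\end{definition}

This includes both cases of \cite[Definition 2.2]{CEJ}. Bounded viscosity
solutions of the HJB equation are unique, see \cite{JK} and
\cite[Proposition 2.5]{CEJ}.

Constants $C,c>0$ may depend on the data, but never on $\mu$ or on the
approximation parameters. Let $C_0=(2T+1)c_*$ and $\Lambda=\sqrt d\,C_0$. We call
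$v$ \emph{regular} if it is bounded and $C_0$-Lipschitz and $v-C_0|x|^2$ is
concave. By (L) and (H), $H$ is bounded on each $\rd\times B_R$, so $L$ is
superlinear uniformly in $x$. We can thus fix $K$ such that $|D_pH|\le K$ on
$\rd\times\bar B_{\Lambda+1}$ and
\begin{equation}\label{K}
L(x,\alpha)>L(x,0)+\Lambda|\alpha|\qquad\text{for }|\alpha|>K.
\end{equation}
The gap in Fenchel's inequality satisfies
\begin{equation}\label{gap}
B(x,\alpha,q):=L(x,\alpha)+H(x,q)-\alpha\cdot q\ \ge\ c\,|\alpha-D_pH(x,q)|^2,
\qquad|\alpha|\le K,\ |q|\le\Lambda.
\end{equation}
To see this, use $L(x,\alpha)\ge\alpha\cdot(q+v)-H(x,q+v)$ and (H), with $v$ a
small multiple of $\alpha-D_pH(x,q)$.

Let $Z$ be a L\'evy process with generator $\LL$. Separating small and large
jumps shows that $\E(2\wedge|Z_t|)\le C\sqrt t$. For $\kappa\in(0,1]$ let
$Z^\kappa=Z+\sqrt{2\kappa}\,W$, with $W$ an independent Brownian motion. For
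$\mu\in\CC$ put $\ell(t,x,\alpha)=L(x,\alpha)+F(x,\mu(t))$ and consider
\begin{equation}\label{visc}
-u_t-\LL u-\kappa\Delta u+H(x,Du)=F(x,\mu(t)),\qquad
u(T)=G(\cdot,\mu(T))*\varphi_\kappa.
\end{equation}
The following facts are standard, see Appendix \ref{app:visc}.

\begin{proposition}\label{prop:visc}
Problem \eqref{visc} has a solution
$u^\kappa=u^\kappa[\mu]\in C_b^{1,2}([0,T]\times\rd)$.

\smallskip\noindent(a) Let $dX=-\alpha_t\,dt+dZ^\kappa$ with $\alpha$
progressively measurable and $|\alpha|\le K$. For $t\le s$,
\begin{equation}\label{verif}
\E\Big[\int_t^s\ell(\tau,X_\tau,\alpha_\tau)\,d\tau+u^\kappa(s,X_s)-u^\kappa(t,X_t)\Big]
=\E\int_t^sB\big(X_\tau,\alpha_\tau,Du^\kappa(\tau,X_\tau)\big)\,d\tau.
\end{equation}
The right side is nonnegative, and it vanishes for the feedback
$\alpha^\kappa(t,x)=D_pH(x,Du^\kappa(t,x))$.

\smallskip\noindent(b) Each $u^\kappa(t)$ is regular, $\|u^\kappa\|_0\le C$, and
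$\|u^\kappa(t)-u^\kappa(s)\|_0\le C\sqrt{|t-s|}$.

\smallskip\noindent(c) $\|u^\kappa[\mu]-u[\mu]\|_0\le C\sqrt\kappa$ and
$\|u[\mu]-u[\mu']\|_0\le C\,\dd(\mu,\mu')$.
\end{proposition}

\section{Discretisation of the MFG system}\label{sec:scheme}

We recall the scheme of \cite{CEJ} in probabilistic notation. Fix $h=T/N$,
$\rho$, $r$, $\epsilon$ in $(0,1)$. Let $t_k=kh$, $x_i=i\rho$ for
$i\in\mathbb Z^d$, and $E_i=x_i+[-\frac\rho2,\frac\rho2)^d$. Let $\beta_i$ be the
multilinear nodal basis and $I[v]=\sum_iv(x_i)\beta_i$. Put
\[
\lambda_r=\nu(\{|z|\ge r\}),\qquad b_r=\int_{r\le|z|<1}z\,\nu(dz),\qquad
\sigma_r=\Big(\Sigma+\tfrac12\int_{|z|<r}zz^T\nu(dz)\Big)^{1/2}.
\]
One step of the noise is a random pair $(\chi,\xi)$. For each column
$\sigma_r^l$ and each sign, it equals $(1,-hb_r\pm\sqrt{hd}\,\sigma_r^l)$ with
probability $e^{-h\lambda_r}/(2d)$. With the remaining probability $\chi=0$, and
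then $\xi$ has law $\lambda_r^{-1}\one_{|z|\ge r}\nu$.

\subsection{The scheme}
Given $\mu\in\CC$, the HJB equation is approximated by $u_{i,N}=G(x_i,\mu(T))$
and
\begin{equation}\label{sHJB}
u_{i,k}=\inf_{\alpha\in\rd}\Big\{h\,\ell(t_k,x_i,\alpha)
+\E\,I[u_{\cdot,k+1}](x_i+\xi-h\chi\alpha)\Big\}.
\end{equation}
Set $u_h(t)=I[u_{\cdot,\lfloor t/h\rfloor}]$,
$u_h^\epsilon(t)=u_h(t)*\varphi_\epsilon$ and
$\alpha_k(x)=D_pH(x,Du_h^\epsilon(t_k,x))$. The FPK equation is approximated by
$m_{i,0}=m_0(E_i)$ and
\begin{equation}\label{sFPK}
m_{i,k+1}=\sum_jm_{j,k}\,\E\,\beta_i\big(x_j+\xi-h\chi\alpha_k(x_j)\big).
\end{equation}
The measure $m_h(t_k)$ has density $\rho^{-d}m_{i,k}$ on $E_i$, and $m_h$ is
affine on each $[t_k,t_{k+1}]$. We call $(u_h,m_h)$ a \emph{discrete solution}
if $\mu=m_h$. For $\Sigma=0$ this is exactly the system of \cite{CEJ}. For fixed
parameters the map $\mu\mapsto m_h$ is continuous with precompact range, so
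discrete solutions exist by Schauder's theorem, as in
\cite[Proposition 3.4]{CEJ}.

The size of the discretisation is measured by
\begin{equation}\label{delta}
\delta=\sqrt h+\epsilon+\frac{\rho^2}h+h\lambda_r(1+|b_r|)+\int_{|z|<r}|z|^2\,\nu(dz).
\end{equation}
For any $\nu$ it can be made arbitrarily small, by choosing first $r$, then $h$,
then $\rho$. We assume $\delta\le1$. Since $|b_r|^2\le C\lambda_r$, we have
$h|b_r|^2+h|b_r|+\rho\le C\delta$.

\subsection{The associated Markov chain}
As in probabilistic treatments of transport schemes such as \cite{DL}, we read
interpolation as random rounding. Let $[z]_\rho$ equal $x_j$ with probability
$\beta_j(z)$, drawn independently of everything else. Then $[z]_\rho-z$ has mean
zero and length at most $\sqrt d\,\rho$. Let $X_0\sim m_0$, let $\hat Y_0$ be the
centre of the cell containing $X_0$, and for independent copies
$(\chi_k,\xi_k)$ of $(\chi,\xi)$ put
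\begin{equation}\label{chain}
\hat Y_{k+1}=\hat Y_k+\big[\xi_k-h\chi_k\alpha_k(\hat Y_k)\big]_\rho.
\end{equation}
Then \eqref{sFPK} says that $m_{i,k}=\PP(\hat Y_k=x_i)$.

\section{Convergence and error bounds}\label{sec:main}

\subsection{Main results}
In the following theorems $d\ge1$ is arbitrary.

\begin{thm}[Convergence]\label{thm:conv}
Assume {\rm(M)} or {\rm(U)}. Let $(u_n,m_n)$ be discrete solutions for
parameters with $\delta_n\to0$.
\begin{itemize}
\item[(i)] The sequence $(u_n,m_n)$ is precompact, for uniform convergence on
$[0,T]\times\rd$ in the first component and for $\dd$ in the second.
\item[(ii)] Every limit point $(u,m)$ is a solution of \eqref{MFG}.
\item[(iii)] Under {\rm(M)}, each $m(t)$ is absolutely continuous and
$\|m(t)\|_{L^p}\le C\|m_0\|_{L^p}$ for all $p\in[1,\infty]$.
\end{itemize}
\end{thm}

\begin{thm}[Uniqueness and error bounds]\label{thm:rate}
Assume {\rm(M)} and {\rm(Mon)}. Then \eqref{MFG} has exactly one solution
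$(u,m)$, and
\[
\mathrm{Err}:=\|u_h-u\|_0+\sup_{t\in[0,T]}d_0(m_h(t),m(t))\to0
\quad\text{as }\delta\to0,
\]
uniformly over all discrete solutions. Moreover, there are $C,\theta>0$,
depending only on the data, such that for small $\delta$:
\begin{itemize}
\item[(a)] $\mathrm{Err}\le C(\log\log\frac1\delta)^{-\theta}$ if {\rm(M$'$)} holds;
\item[(b)] $\mathrm{Err}\le C\delta^\theta$ if {\rm(M$'$)} and {\rm(UC)} hold.
\end{itemize}
\end{thm}

For example, suppose that $\nu(dz)\le C|z|^{-d-\sigma}dz$ on $|z|<1$ with
$\sigma\in(0,2)$, which is assumption ($\nu$1) of \cite{CEJ}. With $\rho=h$,
$\epsilon=\sqrt h$ and $r=h^{1/4}$ we get $\delta\le Ch^{(2-\sigma)/4}$, so (b)
is a power of $h$.

\subsection{Extension and discussion}

\subsubsection*{The initial distribution}
Assumption (M) cannot be dropped in the degenerate case.

\begin{proposition}\label{prop:counter}
Let $\LL=0$, $L=\frac12|\alpha|^2$, $F=0$, $G=e^{-|x_1|}$, $m_0=\delta_0$, and
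let $\varphi$ be even. As $\delta\to0$ the discrete solutions converge to a pair
that does not solve \eqref{MFG}.
\end{proposition}

\begin{proof}
The standing assumptions hold. By symmetry $Du_h^\epsilon(t,0)=0$, so
$\hat Y_k=0$ for all $k$ and $m_h\to m\equiv\delta_0$. By Theorem \ref{thm:HJB}
below, $u_h$ converges to
\[
u(t,x)=\min_{y\in\R}\Big\{\frac{(x_1-y)^2}{2(T-t)}+e^{-|y|}\Big\}.
\]
At $x=0$ the minimum is attained at two points $\pm y\ne0$, so $Du(t,0)$ does
not exist for any $t<T$. The limit is not an equilibrium of the game either,
since resting at the origin costs $1>u(0,0)$.
\end{proof}

\subsubsection*{The CFL conditions}
Under ($\nu$1) we have $\lambda_r\le Cr^{-\sigma}$. If $\nu$ is symmetric or
$\sigma<1$, then $b_r$ is bounded, and $\delta\to0$ follows from
$h,r,\epsilon\to0$ and the conditions $\rho^2/h,\,h/r^\sigma\to0$ of \cite{CEJ}.
In general we also ask that $h\lambda_r|b_r|\to0$. This is not listed in
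\cite[Theorem 4.1]{CEJ}, but the corresponding quantity $hr^{1-2\sigma}$ appears
in the consistency and tightness estimates there, and it cannot be ignored.
Indeed, for $d=1$, $\sigma>1$ and $\nu=z^{-1-\sigma}\one_{(0,1)}dz$ we have
$\E Z_t=0$, while $\E\xi/h\sim\frac12h\lambda_rb_r$ as $h\lambda_r\to0$. The
scheme then has a spurious drift of order $hr^{1-2\sigma}$.

\subsubsection*{Bounds on the discrete densities}
We neither use nor claim $L^p$ bounds on $m_h$ for general $H$. They do hold
when $D_{pp}H$ is diagonal, which covers $H=\frac12|p|^2$ in any dimension and
every $H$ when $d=1$.

\begin{proposition}\label{prop:Lp}
Assume {\rm(M)}, that $D_{pp}H$ is diagonal, and that $h\le\epsilon^2$. For small
$h$ we have $\|m_h(t)\|_{L^p}\le C\|m_0\|_{L^p}$ for all $t$ and
$p\in[1,\infty]$.
\end{proposition}

The proof is in Appendix \ref{app:Lp}. It follows that the weak $L^1$ and
weak-$*$ $L^\infty$ compactness of \cite[Theorem 4.1(ii)]{CEJ} also extends to
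all dimensions for such $H$.

\section{On the stability of the FPK equation}\label{sec:stab}

In this section $\mu\in\CC$ is fixed.

\subsection{Approximate trajectories}
For bounded $\Lambda$-Lipschitz $v$, $|q|\le\Lambda$ and $|a|\le K$, define
\begin{align*}
\ee(v;x,q)&=\max_{1\le l\le d}\ \sup_{|s|\le1}
\big\{v(x+se_l)-v(x)-q_ls-C_0s^2\big\}\ \ge0,\\
R_v(x,a)&=\inf_{\pi\in P(\bar B_\Lambda)}\Big\{\Big|a-\int D_pH(x,q)\,\pi(dq)\Big|
+\int\ee(v;x,q)\,\pi(dq)\Big\}.
\end{align*}
Thus $\ee$ measures how far $q$ is from being a supergradient, and $R_v$ how far
$a$ is from an average of the corresponding feedbacks. Only coordinate
directions are tested. This is what allows $\epsilon$ to be smaller than $\rho$.
Directly from the definitions, $R_v$ is convex and $1$-Lipschitz in $a$, and
\begin{gather}
|R_v(x,a)-R_{v'}(x',a)|\le C\big(1\wedge|x-x'|+\|v-v'\|_0\big),\label{RLip}\\
R_v(x,a)\le|a-D_pH(x,Dv(x))|\quad\text{if $v$ is regular and differentiable at $x$.}
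\label{Rzero}
\end{gather}

A \emph{trajectory} is a process
\[
Y_t=X_0-\int_0^ta_s\,ds+Z_t,
\]
where $X_0\sim m_0$ is independent of $Z$, and $a$ is jointly measurable with
$|a|\le K$. We do not require $a$ to be adapted. The curves $\Law(Y)\in\CC$ of
all trajectories are tight and uniformly $\frac12$-H\"older, so they form a
precompact set. The \emph{residual} of $Y$ is
\[
\Res_\mu(Y)=\E\int_0^TR_{u[\mu](t)}(Y_t,a_t)\,dt.
\]
Let $X^\kappa=X^\kappa[\mu]$ solve
$dX^\kappa=-\alpha^\kappa(t,X^\kappa)\,dt+dZ^\kappa$ with $X^\kappa_0=X_0$. Then
$Y^\kappa=X^\kappa-\sqrt{2\kappa}\,W$ is a trajectory, and
$\Res_\mu(Y^\kappa)\le C\sqrt\kappa$ by \eqref{RLip} and \eqref{Rzero}.

Assume (M), and put $A_M=\{x:|x|\le M,\ m_0(x)\le M\}$. Let
$\omega_0(s)=1/\log(e+1/s)$. If (UC) holds, let instead
$\omega_0(s)=s^{\theta_0/6}$, with $\theta_0$ from Lemma \ref{lem:cross} below.
For a large constant $C$ define
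\begin{equation}\label{omega}
\omega(s)=C\inf_{M\ge1}\big\{m_0(\rd\setminus A_M)+M^{d+1}\omega_0(s)\big\}.
\end{equation}
This function is nondecreasing and right-continuous, and $\omega(0)=0$. Under
(M$'$) we have $m_0(\rd\setminus A_M)\le CM^{-c}$, and the choice
$M=\omega_0(s)^{-1/(2d+2)}$ gives
\begin{equation}\label{omega2}
\omega(s)\le C\omega_0(s)^{\theta_1}\qquad\text{for $s\le1$ and some }\theta_1>0.
\end{equation}

\begin{thm}[Stability]\label{thm:stab}
Assume {\rm(M)}. The FPK equation with $u=u[\mu]$ has a unique very weak solution
$\Phi(\mu)$. Each $\Phi(\mu)(t)$ is absolutely continuous, with $L^p$ norm at
most $C\|m_0\|_{L^p}$. Every trajectory $Y$ satisfies
\begin{equation}\label{stab}
\dd\big(\Law(Y),\Phi(\mu)\big)\le\omega\big(\Res_\mu(Y)\big).
\end{equation}
\end{thm}

\subsection{Second differences along the optimal trajectory}
In this subsection we fix $\kappa$ and write $u=u^\kappa$,
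$\alpha=\alpha^\kappa$ and
$\mathcal A=\partial_t+\LL+\kappa\Delta-\alpha\cdot D$. The function
\[
\psi(y)=\psi_{t,x}(y)=u(t,x)+Du(t,x)\cdot y+C_0|y|^2-u(t,x+y)
\]
is convex and nonnegative, and $\psi(0)=0$. For $S\in(0,1]$ let
\[
Q_S(t,x)=1+S^{-2}\avg_{|y|\le3S}\psi_{t,x}(y)
=\text{const}+S^{-2}\avg_{|y|\le3S}\big(u(t,x)-u(t,x+y)\big).
\]
Here $\avg$ is the Lebesgue average, and the constant depends only on $d$ and
$C_0$. Note that $Q_S\ge1$ and $Q_S\in C_b^{1,2}$.

\begin{lemma}\label{lem:Q}
The following hold with constants independent of $\mu$, $\kappa$ and $S$.
\begin{itemize}
\item[(a)] $\mathcal AQ_S\le C$. Under {\rm(UC)},
$\mathcal AQ_S\le C-\gamma Q_S^2$ for some $\gamma>0$.
\item[(b)] If $|x'-x|\le S$ and $|a|\le K$, then
$|a-\alpha(t,x)|\le C_1\big(SQ_S(t,x)+S^{-1}R_{u(t)}(x',a)\big)$.
\item[(c)] $\int_{B_M}Q_S(0,x)\,dx\le CM^d$ for $M\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
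Write $p=Du(t,x)$, $p_y=Du(t,x+y)$, $\alpha=\alpha(t,x)$ and
$B_y=B(x+y,\alpha,p_y)$.

\smallskip\noindent(a) The operator $\LL+\kappa\Delta$ commutes with
translations, so \eqref{visc} gives
\[
\mathcal A\big[u(\cdot,\cdot+y)\big](t,x)=H(x+y,p_y)-F(x+y,\mu(t))-\alpha\cdot p_y
=B_y-\ell(t,x+y,\alpha).
\]
Since $B_0=0$ and $\ell$ is semiconcave in $x$, averaging over the ball gives
\begin{equation}\label{AQ}
S^2\mathcal AQ_S=\avg_{|y|\le3S}\big(\ell(t,x+y,\alpha)-\ell(t,x,\alpha)-B_y\big)
\le CS^2-\avg_{|y|\le3S}B_y.
\end{equation}
As $B_y\ge0$, the first claim follows. Under (UC), by (H) and \eqref{gap},
\[
|p-p_y|\le C|D_pH(x,p)-D_pH(x,p_y)|\le C\big(\sqrt{B_y}+|y|\big).
\]
By convexity, $\psi(y)\le D\psi(y)\cdot y\le|y|(|p-p_y|+2C_0|y|)$. Hence
$Q_S^2\le C(1+S^{-2}\avg B_y)$, and the second claim follows from \eqref{AQ}.

\smallskip\noindent(b) For $|y|\le2S$, the value $\psi(y)$ is at most the average
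of $\psi$ over the ball of radius $S$ about $y$. So $\psi(y)\le3^dS^2Q_S$. Let
$y=x'-x$ and $v=\pm e_l$. Then
\begin{align*}
u(t,x'+Sv)-u(t,x')&=Sp\cdot v+C_0\big(|y+Sv|^2-|y|^2\big)-\psi(y+Sv)+\psi(y)\\
&\ge Sp\cdot v-C_0S^2-3^dS^2Q_S.
\end{align*}
For any $|q|\le\Lambda$ the left side is at most
$Sq\cdot v+C_0S^2+\ee(u(t);x',q)$. Therefore
$|p-q|\le C(SQ_S+S^{-1}\ee(u(t);x',q))$, and by (H) the same bound holds for
$|D_pH(x,p)-D_pH(x',q)|$. Integrate in $q$ against $\pi$, use the triangle
inequality, and take the infimum over $\pi$.

\smallskip\noindent(c) Let $\zeta\ge0$ equal $1$ on $B_M$ and vanish outside
$B_{M+1}$, with $\|\zeta\|_{C_b^2}\le C$. Moving the average onto $\zeta$ gives
\[
\int\zeta\,Q_S(0,x)\,dx\le CM^d+S^{-2}\int|u(0,x)|\,
\Big|\zeta(x)-\avg_{|y|\le3S}\zeta(x-y)\Big|\,dx\le CM^d.\qedhere
\]
\end{proof}

Let $c_1=1/(4C_1)$. Take scales $S_1,\dots,S_n\in(0,1]$ and put
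$Q_j(t)=Q_{S_j}(t,X^\kappa_t)$. Let $\Gamma$ be the event that there exist times
$0\le\tau_0\le\dots\le\tau_n\le T$ with
\begin{equation}\label{Gamma}
\int_{\tau_{j-1}}^{\tau_j}Q_j(t)\,dt\ge c_1,\qquad j=1,\dots,n.
\end{equation}

\begin{lemma}[Crossing many scales]\label{lem:cross}
Assume {\rm(M)} and let $M\ge1$. Then
$\PP(\Gamma\cap\{X_0\in A_M\})\le CM^{d+1}/n$. Under {\rm(UC)} there is
$\theta_0\in(0,1]$ such that this probability is at most
$CM^{d+1}e^{-\theta_0n}$.
\end{lemma}

\begin{proof}
We work in the filtration generated by $X_0$, $Z$ and $W$, and write $\PP'$ and
$\E'$ for the restrictions to $\{X_0\in A_M\}$. By Lemma \ref{lem:Q}(c),
$\E'Q_j(0)\le CM^{d+1}$. Define a continuous adapted process $\iota$ by
$\iota_0=0$ and
\[
\dot\iota=Q_j/c_1\quad\text{while }j-1\le\iota<j,\qquad\dot\iota=0\quad\text{once }\iota=n.
\]
If \eqref{Gamma} holds, then $\iota_{\tau_j}\ge j$ by induction. Conversely, if
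$\iota_T=n$, then the times at which $\iota$ hits the integers satisfy
\eqref{Gamma}. So $\Gamma=\{\iota_T=n\}$.

\smallskip\noindent\textbf{Step 1.} (General $H$) By It\^o's formula and Lemma
\ref{lem:Q}(a), $Q_j(t)+C(T-t)$ is a nonnegative supermartingale. The maximal
inequality gives $\PP'(\sup_tQ_j\ge\lambda)\le CM^{d+1}/\lambda$. On $\Gamma$, at
least $n/2$ of the intervals in \eqref{Gamma} have length at most $2T/n$, and for
these $\sup_tQ_j\ge c_1n/(2T)$. Hence
\[
\frac n2\,\PP'(\Gamma)\le\sum_{j=1}^n\PP'\Big(\sup_tQ_j\ge\frac{c_1n}{2T}\Big)\le CM^{d+1}.
\]

\noindent\textbf{Step 2.} (Uniformly convex $H$) For $\theta\in(0,1]$ introduce
the weights
\[
g_j(t)=\exp\big(\theta(2(\iota_t\wedge j)-j)\big),\qquad
\dot g_j=2\theta\,\dot\iota\,g_j\one_{\iota<j}.
\]
Summing geometric series gives $\sum_jg_j\le4\theta^{-1}e^{\theta\iota}$ and
$\sum_{j>\iota}g_j\le2\theta^{-1}e^{\theta\iota}$. Keeping only the index with
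$j-1\le\iota<j$ gives
\[
\sum_jg_jQ_j^2\ge e^{-1}c_1^2\,\dot\iota^2e^{\theta\iota}.
\]
For fixed $\kappa$ and $n$ all these processes are bounded. It\^o's formula for
$g_jQ_j\ge0$ and Lemma \ref{lem:Q}(a) yield
\[
\gamma\,\E'\!\int_0^t\sum_jg_jQ_j^2\le\E'\sum_jg_j(0)Q_j(0)
+\E'\!\int_0^t\sum_j\big(Cg_j+\dot g_jQ_j\big).
\]
By Young's inequality,
$\dot g_jQ_j\le\frac\gamma2g_jQ_j^2+\frac{2\theta^2}\gamma\dot\iota^2g_j\one_{\iota<j}$.
Combining these estimates,
\[
\Big(\frac{\gamma c_1^2}{2e}-\frac{4\theta}\gamma\Big)
\E'\!\int_0^t\dot\iota^2e^{\theta\iota}
\le\frac C\theta\Big(M^{d+1}+\E'\!\int_0^te^{\theta\iota}\Big).
\]
Take $\theta=\theta_0:=\min\{1,\gamma^2c_1^2/(16e)\}$, so that the factor on the
left is positive. Since
$e^{\theta\iota_t}\le1+\int_0^t(1+\dot\iota^2)e^{\theta\iota}$, Gronwall's lemma
gives $\E'e^{\theta\iota_T}\le CM^{d+1}$. Markov's inequality completes the
proof.
\end{proof}

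\subsection{Proof of Theorem \ref{thm:stab}}\
\smallskip

\noindent\textbf{Step 1.} (Pathwise comparison) Let $Y$ be a trajectory. Adjoin
an independent $W$, and build $X^\kappa$ from the same $X_0$ and $Z$. We claim
that
\begin{equation}\label{path}
\limsup_{\kappa\to0}\E\sup_{t\le T}\big(2\wedge|Y_t-X_t^\kappa|\big)
\le\omega\big(\Res_\mu(Y)\big).
\end{equation}
We may assume that $\Res_\mu(Y)<s<2^{-12}$ for some $s$, since otherwise
\eqref{path} is trivial for large $C$ in \eqref{omega}. Put
\[
Y'=Y+\sqrt{2\kappa}\,W,\qquad w=Y'-X^\kappa,\qquad
\mathcal R_t=R_{u^\kappa(t)}(Y'_t,a_t).
\]
The noise cancels in $w$, so $w_0=0$ and
$\dot w=\alpha^\kappa(t,X^\kappa)-a_t$. By \eqref{RLip},
$\E\int_0^T\mathcal R_t\,dt\le s$ for small $\kappa$. Let $S_j=2^js^{1/3}$ and
$n=\lfloor\frac16\log_2\frac1s\rfloor$, so that $S_n\le s^{1/6}$. Outside an event
of probability at most $C_1s^{1/3}$ we have
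$C_1\int_0^T\mathcal R_t\,dt\le S_0^2$.

Suppose that this inequality holds and that $\sup_t|w_t|\ge S_n$. Let $\tau_j$ be
the first time at which $|w|=S_j$. On $[\tau_{j-1},\tau_j]$ we have
$|w|\le S_j$, so Lemma \ref{lem:Q}(b) gives, for $1\le j\le n$,
\[
\frac{S_j}2\le\int_{\tau_{j-1}}^{\tau_j}|\dot w|\,dt
\le C_1S_j\int_{\tau_{j-1}}^{\tau_j}Q_j\,dt+\frac{S_0^2}{S_j}
\le C_1S_j\int_{\tau_{j-1}}^{\tau_j}Q_j\,dt+\frac{S_j}4.
\]
Thus $\Gamma$ occurs. This argument is pathwise and $\Gamma$ does not involve
$Y$, so no adaptedness of $Y$ is used. By Lemma \ref{lem:cross},
\[
\E\sup_t(2\wedge|w_t|)\le s^{1/6}+2C_1s^{1/3}+2m_0(\rd\setminus A_M)+CM^{d+1}\omega_0(s).
\]
The first two terms are at most $C\omega_0(s)$. Let $\kappa\to0$, take the
infimum over $M$, and let $s\downarrow\Res_\mu(Y)$. This proves \eqref{path}.

\smallskip\noindent\textbf{Step 2.} (Existence) Since $D_{pp}H\ge0$ and
$D^2u^\kappa\le2C_0I$, assumption (H) gives $\dv\alpha^\kappa\le C$. For each
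noise path, the map $X_0\mapsto X_t^\kappa$ is therefore a $C^1$ diffeomorphism
with Jacobian at least $e^{-CT}$. So $m^\kappa=\Law(X^\kappa)$ satisfies
$\|m^\kappa(t)\|_{L^p}\le C\|m_0\|_{L^p}$. Applying the same bound separately to
$m_0\wedge M$ with $p=\infty$ and to $(m_0-M)^+$ with $p=1$, we see that the
$m^\kappa(t)$ are uniformly integrable. Along a subsequence, $m^\kappa$ converges
in $\CC$, and weakly in $L^1((0,T)\times\rd)$, to a limit $m$. Each $m(t)$ is
absolutely continuous and obeys the same $L^p$ bounds.

By uniform convergence and semiconcavity, $Du^\kappa\to Du[\mu]$ boundedly and
almost everywhere. With Egorov's theorem we can pass to the limit in the weak
formulation for $m^\kappa$, and we obtain \eqref{weak}. Set $\Phi(\mu)=m$. Then
\eqref{stab} follows from \eqref{path}.

\smallskip\noindent\textbf{Step 3.} (Uniqueness) Let $\bar m$ be a very weak
solution and put $a(t,y)=D_pH(y,Du[\mu](t,y))$. We regularise as in the proof of
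the superposition principle \cite{Fig}. Let $k$ be the probability density
proportional to $\exp(-\sqrt{1+|x|^2})$, let $k_\eta=\eta^{-d}k(\cdot/\eta)$, and
set
\[
m^\eta=\bar m*k_\eta,\qquad a^\eta=\big((a\bar m)*k_\eta\big)/m^\eta.
\]
Then $|a^\eta|\le K$. Since $|D^jk|\le C_jk$, all $x$-derivatives of $a^\eta$ are
bounded. By a cut-off argument \eqref{weak} extends to $\phi\in C_b^\infty$, so
$m^\eta$ solves the FPK equation with drift $-a^\eta$. For such a smooth drift
the solution is unique, by duality with the backward Kolmogorov equation. Hence
$m^\eta=\Law(X)$, where $dX=-a^\eta(t,X)\,dt+dZ$ starts from $X_0+\eta\Xi$ and
$\Xi\sim k$ is independent of $(X_0,Z)$.

By \eqref{Rzero}, $R_{u[\mu](t)}(y,a(t,y))=0$ for $\bar m(t)$-a.e.\ $y$. Jensen's
inequality and \eqref{RLip} give, for a.e.\ $t$,
\[
\int R_{u[\mu](t)}(x,a^\eta(t,x))\,m^\eta(t,x)\,dx
\le C\iint|x-y|\,k_\eta(x-y)\,\bar m(t,dy)\,dx\le C\eta.
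\]
The trajectory $Y=X-\eta\Xi$ thus has $\Res_\mu(Y)\le C\eta$ and
$\dd(\Law(Y),\bar m)\le C\eta$. Letting $\eta\to0$ in \eqref{stab} gives
$\bar m=\Phi(\mu)$.\qed

\section{On the SL scheme for the HJB equation}\label{sec:HJB}

In this section and the next, $(u_h,m_h)$ is a discrete solution, $\mu=m_h$ and
$u=u[\mu]$. Assumption (M) is not used.

\begin{lemma}[Consistency]\label{lem:cons}
For $\phi\in C_b^3(\rd)$ and $|\alpha|\le K$,
\[
\big|\E\phi(x+[\xi-h\chi\alpha]_\rho)-\phi(x)-h(\LL\phi-\alpha\cdot D\phi)(x)\big|
\le Ch\delta\|\phi\|_{C_b^3}.
\]
The same holds without the rounding.
\end{lemma}

\begin{proof}
Assume $\|\phi\|_{C_b^3}=1$. The rounding contributes $O(\rho^2)=O(h\delta)$. Let
$\LL^r\phi$ be the part of the integral in \eqref{levy} over $|z|\ge r$. It is
bounded uniformly in $r$, and
$\frac12\tr(\sigma_r^2D^2\phi)=\LL\phi-\LL^r\phi+O(\delta)$. Taylor's formula and
the bounds after \eqref{delta} give
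\begin{align*}
\E[\phi(x+\xi-h\alpha)\mid\chi=1]-\phi(x)
&=h\big(\LL\phi-\LL^r\phi-(\alpha+b_r)\cdot D\phi\big)+O(h\delta),\\
\E[\phi(x+\xi)\mid\chi=0]-\phi(x)&=\lambda_r^{-1}\big(\LL^r\phi+b_r\cdot D\phi\big).
\end{align*}
Multiply these by $\PP(\chi=1)=1+O(h\lambda_r)$ and
$\PP(\chi=0)=h\lambda_r(1+O(h\lambda_r))$, and add. The second line is absent if
$\lambda_r=0$. The terms containing $\LL^r\phi$ and $b_r$ cancel up to
$O(h^2\lambda_r(1+|b_r|))=O(h\delta)$.
\end{proof}

We extend the scheme to all of $\rd$ by
\[
\mathcal S_kv(x)=\inf_{|\alpha|\le K}
\big\{h\,\ell(t_k,x,\alpha)+\E v(x+[\xi-h\chi\alpha]_\rho)\big\},
\]
and let $V_N=G(\cdot,\mu(T))$ and $V_k=\mathcal S_kV_{k+1}$.

\begin{lemma}\label{lem:reg}
The $V_k$ are regular and uniformly bounded, and $u_{i,k}=V_k(x_i)$. Moreover
$|Du_h^\epsilon|\le\Lambda$, $|\alpha_k|\le K$, and
\begin{gather}
\ee\big(u_h^\epsilon(t_k);x,Du_h^\epsilon(t_k,x)\big)\le2C_0\rho,\qquad x\in\rd,
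\label{defect}\\
d_0(m_h(t),m_h(t_k))\le C\delta,\qquad t\in[t_k,t_{k+1}].\label{timereg}
\end{gather}
\end{lemma}

\begin{proof}
Each application of $\mathcal S_k$ increases the supremum norm by at most $Ch$,
and the Lipschitz and second difference bounds by at most $2c_*h$. This gives
the first claim. It follows that $I[V_{k+1}]$ is $\Lambda$-Lipschitz. If
$u_{\cdot,k+1}=V_{k+1}$ on the grid, then by \eqref{K} the infimum in
\eqref{sHJB} can be restricted to $|\alpha|\le K$, and $u_{i,k}=V_k(x_i)$. The
bounds on $Du_h^\epsilon$ and $\alpha_k$ follow.

Let $f$ be a function of one variable with $f-C_0x^2$ concave, and let $\bar f$
be its piecewise linear interpolant. Then $\bar f-C_0I[x^2]$ is concave. Since
$0\le I[x^2]-x^2\le\rho^2/4$ and $|I[x^2]'-2x|\le\rho$, we get
\[
\bar f(x+s)-\bar f(x)-s\bar f'(x)\le C_0s^2+2C_0\rho\qquad\text{for $|s|\le1$ and a.e.\ }x.
\]
On each line parallel to a coordinate axis, $I[V_k]$ is a convex combination of
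such interpolants. The inequality is preserved by convex combinations and by
convolution with $\varphi_\epsilon$, which proves \eqref{defect}. Finally,
\eqref{timereg} holds because
$\E(2\wedge|\hat Y_{k+1}-\hat Y_k|)\le C(\sqrt h+h|b_r|+\rho+h\lambda_r)$.
\end{proof}

The next proof is the regularisation argument of Krylov \cite{Kry}, in the
symmetric form of Barles--Jakobsen \cite{BJ}.

\begin{thm}\label{thm:HJB}
We have $\|u_h-u\|_0\le C\delta^{1/3}$, and
$\ee(u(t);x,Du_h^\epsilon(t,x))\le C\delta^{1/3}$ for all $(t,x)$.
\end{thm}

\begin{proof}
Let $\kappa\le\delta$. With $X$ and $\alpha$ as in Proposition
\ref{prop:visc}(a) and $X_{t_k}=x$, put
\[
\mathcal T_kv(x)=\inf_\alpha\E\Big[\int_{t_k}^{t_{k+1}}\ell(s,X_s,\alpha_s)\,ds
+v(X_{t_{k+1}})\Big].
\]
By \eqref{verif}, $u^\kappa(t_k)=\mathcal T_ku^\kappa(t_{k+1})$. The operators
$\mathcal S_k$ and $\mathcal T_k$ are monotone and commute with the addition of
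constants. For $\phi\in C_b^3$, both $\mathcal S_k\phi(x)$ and
$\mathcal T_k\phi(x)$ are equal to
\[
\phi(x)+h\LL\phi(x)+h\inf_{|\alpha|\le K}\{\ell(t_k,x,\alpha)-\alpha\cdot D\phi(x)\}
+O\big(h\delta(1+\|\phi\|_{C_b^3})\big).
\]
For $\mathcal S_k$ this is Lemma \ref{lem:cons}. For $\mathcal T_k$ it follows
from It\^o's formula, \eqref{timereg} and $\E(2\wedge|X_s-x|)\le C\sqrt h$. Using
the same control at the points $x-y$ and integrating in $y$, we also find
\[
(\mathcal T_kv)*\varphi_\eta\le\mathcal T_k(v*\varphi_\eta)+Ch\eta,\qquad
(\mathcal S_kv)*\varphi_\eta\le\mathcal S_k(v*\varphi_\eta)+Ch\eta.
\]
Take $\eta=\delta^{1/3}$. The mollifications of $u^\kappa(t_k)$ and $V_k$ have
$C_b^3$ norm at most $C\eta^{-2}$, so
\begin{align*}
u^\kappa(t_k)*\varphi_\eta&\le\mathcal S_k\big(u^\kappa(t_{k+1})*\varphi_\eta\big)+Ch\delta^{1/3},\\
V_k*\varphi_\eta&\le\mathcal T_k\big(V_{k+1}*\varphi_\eta\big)+Ch\delta^{1/3}.
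\end{align*}
Backward induction gives $u^\kappa(t_k)*\varphi_\eta\le V_k+C\delta^{1/3}$ and
$V_k*\varphi_\eta\le u^\kappa(t_k)+C\delta^{1/3}$. Hence
$\|V_k-u^\kappa(t_k)\|_0\le C\delta^{1/3}$. Let $\kappa\to0$, and use
$\|I[V_k]-V_k\|_0\le C\rho$ and the time regularity of $u$, to get the first
claim. The second follows from \eqref{defect}, since
$\|u_h^\epsilon-u_h\|_0\le C\epsilon$ and $\ee$ is $2$-Lipschitz in $v$.
\end{proof}

\section{On the dual SL scheme for the FPK equation}\label{sec:FPK}

We now show that the chain \eqref{chain} is close to a trajectory with small
residual.

\begin{lemma}[Coupling]\label{lem:couple}
The sequence $(\chi_k,\xi_k)$ and the process $Z$ can be constructed on one
probability space so that
\[
\E\Big(2\wedge\Big|Z_t-\sum_{j<k}\xi_j\Big|\Big)\le C\delta^{1/9},
\qquad t\in[t_k,t_{k+1}],\ k<N.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cons} and It\^o's formula,
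$|\E\phi(x+\xi)-\E\phi(x+Z_h)|\le Ch\delta\|\phi\|_{C_b^3}$. Replacing increments
one at a time, and mollifying Lipschitz test functions at scale $\delta^{1/3}$,
we obtain
\begin{equation}\label{block}
d_0\big(\Law(\xi_0+\dots+\xi_{n-1}),\Law(Z_{nh})\big)\le C\delta^{1/3}
\qquad\text{for }nh\le2.
\end{equation}
Divide time into blocks of length
$\tau=h\lceil\delta^{2/9}/h\rceil\in[\delta^{2/9},2\delta^{2/9}]$. On each block,
couple the sum of the $\xi_j$ with the increment of $Z$ optimally for $d_0$. Then
sample the individual steps and the path of $Z$ from their conditional laws. Do
this independently for different blocks. The complete blocks before time $t$
contribute at most $C\delta^{1/3}T/\tau$. By \eqref{block} and
$\E(2\wedge|Z_s|)\le C\sqrt s$, the last block contributes at most
$C(\sqrt\tau+\delta^{1/3})$. Both are $O(\delta^{1/9})$.
\end{proof}

\begin{proposition}\label{prop:traj}
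There is a trajectory $Y$ with
\[
\dd(\Law(Y),m_h)+\Res_{m_h}(Y)\le C\delta^{1/9}.
\]
\end{proposition}

\begin{proof}
Build the chain \eqref{chain} from the variables of Lemma \ref{lem:couple}, with
$X_0$ and the roundings independent of them. Let $Y$ be the trajectory with
$a_t=\alpha_k(\hat Y_k)$ on $[t_k,t_{k+1})$. Let $\zeta_j$ be the rounding error
in step $j$. For $t\in[t_k,t_{k+1}]$,
\[
Y_t-\hat Y_k=(X_0-\hat Y_0)-(t-t_k)a_{t_k}-h\sum_{j<k}(1-\chi_j)a_{t_j}
-\sum_{j<k}\zeta_j+\Big(Z_t-\sum_{j<k}\xi_j\Big).
\]
The first three terms have $L^1$ norm at most $C(\rho+h+h\lambda_r)$. The
$\zeta_j$ are martingale differences, so their sum has $L^2$ norm at most
$C\rho/\sqrt h\le C\sqrt\delta$. Hence
$\E(2\wedge|Y_t-\hat Y_k|)\le C\delta^{1/9}$. Together with \eqref{timereg} this
bounds $\dd(\Law(Y),m_h)$.

Choose for $\pi$ the Dirac mass at $Du_h^\epsilon(t_k,\hat Y_k)$. Theorem
\ref{thm:HJB} then gives $R_{u(t)}(\hat Y_k,a_t)\le C\delta^{1/3}$ for
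$t\in[t_k,t_{k+1})$. The bound on the residual follows from \eqref{RLip}.
\end{proof}

\section{Proof of convergence -- Theorems \ref{thm:conv} and \ref{thm:rate}}
\label{sec:proof}

\noindent\textbf{Step 1.} (Compactness) Let $Y^n$ be the trajectories given by
Proposition \ref{prop:traj}. The curves $\Law(Y^n)$ are precompact in $\CC$ and
$\dd(\Law(Y^n),m_n)\to0$, so $(m_n)$ is precompact. Suppose that $m_n\to m$ along
a subsequence, and let $u=u[m]$. By Theorem \ref{thm:HJB} and Proposition
\ref{prop:visc}(c),
\begin{equation}\label{uerr}
\|u_n-u\|_0\le C\delta_n^{1/3}+C\,\dd(m_n,m).
\end{equation}
This proves Theorem \ref{thm:conv}(i), and shows that every limit point
satisfies the HJB equation.

\smallskip\noindent\textbf{Step 2.} (Limit points under (M)) By \eqref{RLip},
\[
\Res_m(Y^n)\le C\delta_n^{1/9}+C\,\dd(m_n,m)\to0.
\]
Theorem \ref{thm:stab} gives $\Law(Y^n)\to\Phi(m)$, and so $m=\Phi(m)$. This
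proves (ii) and (iii) under (M).

\smallskip\noindent\textbf{Step 3.} (Limit points under (U)) By Theorem
\ref{thm:HJB}, $\ee(u(t);x,Du_n^{\epsilon_n}(t,x))\to0$ uniformly. If
$\ee(u(t);x,q)=0$ and $u(t)$ is differentiable at $x$, then $q=Du(t,x)$. Since
$\ee$ is continuous in $(x,q)$, it follows that $Du_n^{\epsilon_n}(t)\to Du(t)$
locally uniformly for each $t\in(0,T)$. For $\phi\in C_c^\infty$, Lemma
\ref{lem:cons} gives
\[
\E\phi(\hat Y_k)-\E\phi(\hat Y_0)
=h\sum_{j<k}\E(\LL\phi-\alpha_j\cdot D\phi)(\hat Y_j)+O(\delta_n).
\]
As $\Law(\hat Y_{\lfloor t/h\rfloor})\to m(t)$, dominated convergence yields
\eqref{weak}. Theorem \ref{thm:conv} is proved.

\smallskip\noindent\textbf{Step 4.} (Stability of the equilibrium) Assume (M)
and (Mon). By Theorem \ref{thm:conv}, \eqref{MFG} has a solution $(u,m)$, and
$m=\Phi(m)$ by Theorem \ref{thm:stab}. We claim that for every $\mu\in\CC$,
\begin{equation}\label{LLstab}
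\dd(\mu,m)\le\vartheta+\omega(C\sqrt\vartheta),\qquad\text{where }
\vartheta=\dd(\mu,\Phi(\mu)).
\end{equation}
The proof combines the Lasry--Lions argument \cite{LL} with Theorem
\ref{thm:stab}. Let $\tilde m=\Phi(\mu)$, and let $X=X^\kappa[m]$ and
$\tilde X=X^\kappa[\mu]$, with controls $\alpha$ and $\tilde\alpha$. By
\eqref{stab}, their laws converge to $m$ and $\tilde m$ as $\kappa\to0$. Let
$J_m$ and $J_\mu$ be the expected total costs in the control problems for
$u^\kappa[m]$ and $u^\kappa[\mu]$. By \eqref{verif},
$J_\mu(\alpha)\ge J_\mu(\tilde\alpha)$ and
\begin{align*}
\mathcal B_\kappa&:=\E\int_0^TB\big(\tilde X_t,\tilde\alpha_t,Du^\kappa[m](t,\tilde X_t)\big)\,dt
=J_m(\tilde\alpha)-J_m(\alpha)\\
&\ \le(J_m-J_\mu)(\tilde\alpha)-(J_m-J_\mu)(\alpha).
\end{align*}
The Lagrangian cancels on the right, and the limit as $\kappa\to0$ is
\[
\int_0^T\!\!\int\big(F(x,m(t))-F(x,\mu(t))\big)\,d(\tilde m-m)(t)\,dt
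+\int\big(G(x,m(T))-G(x,\mu(T))\big)\,d(\tilde m-m)(T).
\]
By (F), replacing $\mu$ by $\tilde m$ changes this expression by at most
$C\vartheta$. By (Mon), the result is nonpositive. So
$\limsup_\kappa\mathcal B_\kappa\le C\vartheta$. By \eqref{RLip}, \eqref{Rzero}
and \eqref{gap}, the trajectory $\tilde Y=\tilde X-\sqrt{2\kappa}\,W$ satisfies
\[
\Res_m(\tilde Y)\le C\sqrt\kappa+C\sqrt{\mathcal B_\kappa}.
\]
Apply \eqref{stab} with $m$ in place of $\mu$ and let $\kappa\to0$. This gives
$\dd(\tilde m,m)\le\omega(C\sqrt\vartheta)$, and \eqref{LLstab} follows.

\smallskip\noindent\textbf{Step 5.} (Proof of Theorem \ref{thm:rate}) Any
solution of \eqref{MFG} has $\vartheta=0$, so \eqref{LLstab} gives uniqueness.
For $\mu=m_h$, Proposition \ref{prop:traj} and \eqref{stab} give
\[
\vartheta\le C\delta^{1/9}+\omega(C\delta^{1/9}).
\]
By \eqref{LLstab} and the estimate \eqref{uerr},
\[
\mathrm{Err}\le C\big(\delta^{1/3}+\vartheta+\omega(C\sqrt\vartheta)\big),
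\]
which tends to zero with $\delta$. Under (M$'$) we use \eqref{omega2}. In general
$\vartheta\le C(\log\frac1\delta)^{-\theta_1}$, which gives (a). Under (UC),
$\omega$ is bounded by a positive power near zero, which gives (b).\qed

\appendix

\section{Proof of Proposition \ref{prop:visc}}\label{app:visc}

Replace $H$ by $H_K(x,p)=\max_{|\alpha|\le K}\{\alpha\cdot p-L(x,\alpha)\}$. This
function is globally Lipschitz and equals $H$ for $|p|\le\Lambda+1$. The
semigroup $P_t$ of $\LL+\kappa\Delta$ is a heat semigroup composed with
convolution by a probability measure, so
$\|DP_tf\|_0\le C(\kappa t)^{-1/2}\|f\|_0$. Picard iteration in Duhamel's formula
gives a solution with $Du^\kappa$ bounded and Lipschitz in $x$. The source term
is then bounded, continuous, and Lipschitz in $x$, and so
$u^\kappa\in C_b^{1,2}$. Comparing $u^\kappa$ with its translates shows that it
is $C_0$-Lipschitz in $x$. Thus $u^\kappa$ solves \eqref{visc}, and the feedback
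$\alpha^\kappa$ is bounded and Lipschitz in $x$.

It\^o's formula gives \eqref{verif}. Hence $u^\kappa$ is the value function of
the control problem, and dynamic programming holds. The time regularity follows
from dynamic programming and $\E(2\wedge|Z^\kappa_t|)\le C\sqrt t$. The other
bounds in (b) follow by using the same control process for different starting
points. Using the same control process for different data gives
\[
\|u^\kappa[\mu]-u^{\kappa'}[\mu']\|_0\le C\big(\sqrt\kappa+\sqrt{\kappa'}+\dd(\mu,\mu')\big).
\]
So $u^\kappa[\mu]$ converges uniformly. The limit is the viscosity solution
$u[\mu]$ by stability, and (c) follows.\qed

\section{Proof of Proposition \ref{prop:Lp}}\label{app:Lp}

Fix $k$ and write $\alpha=\alpha_k$. It is enough to prove that
\begin{equation}\label{col}
\sum_j\beta_i\big(x_j+z-h\alpha(x_j)\big)\le1+Ch\qquad\text{for all }i\in\mathbb Z^d,\ z\in\rd.
\end{equation}
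Indeed, without the drift the sum equals $1$. So the nonnegative matrix in
\eqref{sFPK} has sums $1$ over $i$ and at most $1+Ch$ over $j$. Its norm on each
$\ell^p$ is then at most $1+Ch$, and we can iterate.

Let $\beta(s)=(1-|s|)^+$ and $y(j)=(x_j+z-h\alpha(x_j)-x_i)/\rho$. The $j$th term
in \eqref{col} is $\prod_l\beta(y_l(j))$. Since $V_k$ is regular,
$\partial_lu_h^\epsilon(t_k,x+\rho e_l)-\partial_lu_h^\epsilon(t_k,x)\le2C_0\rho$.
Since $D_{pp}H$ is diagonal and nonnegative, the $l$th component of $\alpha$ then
increases by at most $C\rho$ from $x$ to $x+\rho e_l$. Hence
$y_l(j+e_l)-y_l(j)\ge1-Ch$. As in \cite[Lemma 3.8]{CS14}, this implies
\begin{equation}\label{oned}
\sum_{j_l\in\mathbb Z}\beta(y_l(j))\le1+Ch\qquad\text{when the other indices are fixed.}
\end{equation}
To see this, note that $\beta(y)$ is the length of
$[y-\frac12,y+\frac12]\cap[-\frac12,\frac12]$. For small $h$, only consecutive
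intervals overlap, each overlap is at most $Ch$, and at most four terms are
nonzero.

The function $\alpha$ is $C/\epsilon$-Lipschitz and $h/\epsilon\le\sqrt h$. If
the term $j^0$ in \eqref{col} is nonzero, then for small $h$ all nonzero terms
lie in the cube $\mathcal Q=\{j:|j-j^0|_\infty\le4\sqrt d\}$. On $\mathcal Q$ we
have $y(j)=y^0(j)+O(h/\epsilon)$, where $y^0(j)=y(j^0)+j-j^0$. Expanding the
product,
\[
\prod_l\beta(y_l)=\prod_l\beta(y_l^0)
+\sum_l\big(\beta(y_l)-\beta(y_l^0)\big)\prod_{l'\ne l}\beta(y^0_{l'})
+O(h^2/\epsilon^2).
\]
Now sum over $\mathcal Q$. The first term gives $1$. In the $l$th part of the
second term we sum first over $j_l$. As $\sum_{j_l}\beta(y_l^0)=1$, \eqref{oned}
bounds the result by $Ch$. The last term is $O(h)$ because $h\le\epsilon^2$. This
proves \eqref{col}.\qed

\begin{thebibliography}{99}

\bibitem{BJ} G.~Barles and E.~R. Jakobsen. On the convergence rate of
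approximation schemes for Hamilton--Jacobi--Bellman equations. \emph{M2AN Math.
Model. Numer. Anal.} 36 (2002).

\bibitem{BLP} J.~F. Bonnans, K.~Liu and L.~Pfeiffer. Error estimates of a
theta-scheme for second-order mean field games. \emph{ESAIM Math. Model. Numer.
Anal.} 57 (2023).

\bibitem{CCHW} P.~Cannarsa, W.~Cheng, J.~Hong and K.~Wang. Variational
construction of singular characteristics and propagation of singularities.
arXiv:2409.00961.

\bibitem{CCHW2} P.~Cannarsa, W.~Cheng, J.~Hong and W.~Wei. On the cut locus of
Hamilton--Jacobi equations I: structure and propagation via the touching
approach. arXiv:2609.02879.

\bibitem{CFS} P.~Cannarsa, H.~Frankowska and T.~Scarinci. Second-order
sensitivity relations and regularity of the value function for Mayer's problem
in optimal control. \emph{SIAM J. Control Optim.} 53 (2015).

\bibitem{CCS} E.~Carlini, V.~Coscetti and F.~J. Silva. First-order mean field
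games with time-measurable and $C^{1,1}$ Hamiltonians: analysis and
approximation. arXiv:2610.28335.

\bibitem{CS14} E.~Carlini and F.~J. Silva. A fully discrete semi-Lagrangian
scheme for a first order mean field game problem. \emph{SIAM J. Numer. Anal.} 52
(2014).

\bibitem{CS15} E.~Carlini and F.~J. Silva. A semi-Lagrangian scheme for a
degenerate second order mean field game system. \emph{Discrete Contin. Dyn.
Syst.} 35 (2015).

\bibitem{CSZ} E.~Carlini, F.~J. Silva and A.~Zorkot. A Lagrange--Galerkin scheme
for first order mean field game systems. \emph{SIAM J. Numer. Anal.} 62 (2024).

\bibitem{CEJ} I.~Chowdhury, O.~Ersland and E.~R. Jakobsen. On numerical
approximations of fractional and nonlocal mean field games. \emph{Found. Comput.
Math.} 23 (2023). Statements are cited from the preprint arXiv:2105.00073.

\bibitem{CG} G.~Ciampa and A.~Goffi. On the rate of the vanishing viscosity
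approximation for mean field games with nonlocal coupling. arXiv:2607.07526.

\bibitem{CDL} G.~Crippa and C.~De Lellis. Estimates and regularity results for
the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616 (2008).

\bibitem{DL} F.~Delarue and F.~Lagouti\`ere. Probabilistic analysis of the
upwind scheme for transport equations. \emph{Arch. Ration. Mech. Anal.} 199
(2011).

\bibitem{Fig} A.~Figalli. Existence and uniqueness of martingale solutions for
SDEs with rough or degenerate coefficients. \emph{J. Funct. Anal.} 254 (2008).

\bibitem{HS} S.~Hadikhanloo and F.~J. Silva. Finite mean field games: fictitious
play and convergence to a first order continuous mean field game. \emph{J. Math.
Pures Appl.} 132 (2019).

\bibitem{HMC} M.~Huang, R.~P. Malham\'e and P.~E. Caines. Large population
stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash
certainty equivalence principle. \emph{Commun. Inf. Syst.} 6 (2006).

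\bibitem{JK} E.~R. Jakobsen and K.~H. Karlsen. Continuous dependence estimates
for viscosity solutions of integro-PDEs. \emph{J. Differential Equations} 212
(2005).

\bibitem{Kry} N.~V. Krylov. On the rate of convergence of finite-difference
approximations for Bellman's equations with variable coefficients. \emph{Probab.
Theory Related Fields} 117 (2000).

\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.}
2 (2007).

\bibitem{LS} P.-L. Lions and B.~Seeger. Transport equations and flows with
one-sided Lipschitz velocity fields. arXiv:2306.13288.

\bibitem{MO} A.~R. M\'esz\'aros and Y.~A.~P. Osborne. Numerical analysis of
first-order mean field games under displacement monotonicity. arXiv:2606.26853.

\bibitem{TZ} W.~Tang and Y.~P. Zhang. The convergence rate of vanishing
viscosity approximations for mean field games. arXiv:2303.14560.

\end{thebibliography}

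\end{document}
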